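\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Note on the Erd\H{o}s-Lov\'asz Problem for Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05D05, 05B25, 51E20}

\begin{abstract}
Consider a family of $k$-dimensional subspaces of a vector space over a field with $q$ elements. Suppose that any two members meet non-trivially, while no $(k-1)$-dimensional subspace meets all of them. For $q\ge k$ it is known that the largest such family consists of all $k$-dimensional subspaces of a $(2k-1)$-dimensional space.

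We prove this for all $k$ if $q\geq 3$, and for all large $k$ if $q=2$. This settles the vector space analog of a problem of Erd\H{o}s and Lov\'asz for all but finitely many pairs $(k,q)$. For $q\ge3$ we also solve the problem for $t$-intersecting families and obtain a stability result.

\bigskip\noindent\textbf{Keywords:} intersecting family; covering number; EKR theorem
\end{abstract}

\maketitle

\section{Introduction}

In 1975 Erd\H{o}s and Lov\'asz \cite{EL} asked how large an intersecting family of $k$-element sets can be if no set of $k-1$ elements meets all of its members. They showed that the maximum lies between $\lfloor (e-1)k!\rfloor$ and $k^k$. In 1996 Frankl, Ota, and Tokushige \cite{FOT} raised the lower bound to roughly $(k/2)^k$. More recently Frankl \cite{Frankl} and Zakharov \cite{Zakharov} lowered the upper bound by subexponential factors.

The problem has a natural analog for vector spaces. Let $V$ be a finite-dimensional vector space over $\mathbb{F}_q$. We call $j$-dimensional subspaces \emph{$j$-spaces} and $1$-spaces \emph{points}. Two subspaces \emph{meet} if their intersection is non-trivial, and otherwise they are \emph{disjoint}. We write $\gauss{n}{j}$ for the number of $j$-spaces in an $n$-space and $[n]$ for $\gauss{n}{1}$.

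A family $\F$ of $k$-spaces is \emph{$t$-intersecting} if $\dim(A\cap B)\ge t$ for all $A,B\in\F$. Its \emph{covering number} $\tau_t(\F)$ is the least dimension of a subspace $T$ with $\dim(T\cap A)\ge t$ for all $A\in\F$. Clearly $\tau_t(\F)\le k$. The $k$-spaces of a $(2k-t)$-space form a $t$-intersecting family with $\tau_t=k$.

\begin{problem}\label{prob}
Let $\F$ be a $1$-intersecting family of $k$-spaces with $\tau_1(\F)=k$. Is it true that $|\F|\le\gauss{2k-1}{k}$?
\end{problem}

The branching argument of Erd\H{o}s and Lov\'asz gives $|\F|\le[k]^k$; see \cite{HM}, and see \cite{CLWZ} for general $t$. Blokhuis, Brouwer, Sz\H{o}nyi, and Weiner \cite{BBSW} answered Problem \ref{prob} affirmatively for $q$ sufficiently large in terms of $k$. Gong, Lv, and Wang \cite{GLW} did so for $q\ge k$. In this range $[k]^k$ is within a constant factor of $\gauss{2k-1}{k}$. For fixed $q$ the quotient grows like $(q/(q-1))^k$, and to our knowledge the problem was not solved for any fixed $q$ and large $k$. We shall prove the following.

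\begin{theorem}\label{thm_main}
There is an absolute constant $k_0$ such that the following holds. Let $1\le t<k$. Let $\F$ be a $t$-intersecting family of $k$-spaces with $\tau_t(\F)=k$. Suppose that
\begin{enumerate}[(a)]
\item $q\ge3$, or
\item $q=2$, $t=1$, and $k\ge k_0$.
\end{enumerate}
Then $|\F|\le\gauss{2k-t}{k}$, with equality only if $\F$ consists of all $k$-spaces of a $(2k-t)$-space.
\end{theorem}

\begin{corollary}
The answer to Problem \ref{prob} is yes for all but finitely many pairs $(k,q)$. Any exception has $q=2$.
\end{corollary}

Part (a) comes from a stability result.

\begin{theorem}\label{thm_stab}
Let $q\ge3$ and $1\le t<k$. Let $\F$ be a $t$-intersecting family of $k$-spaces with $\tau_t(\F)=k$. If
\[
|\F|\ge\left(\frac1{q-1}+\frac1{q-2}\right)q^{k(k-t)},
\]
then all members of $\F$ lie in a common $(2k-t)$-space.
\end{theorem}

One step of our argument resembles the main lemma in Ihringer's work on the Manickam-Mikl\'os-Singhi conjecture \cite[Lemma 3.4]{Ihringer}. There the $k$-spaces which meet a given configuration of subspaces are counted by choosing the points of intersection one at a time. The saving comes from a step at which the new point makes the span meet two members of the configuration at once. Such a point lies in an intersection of the form $(U+A)\cap A'$, which is small for the configurations in \cite{Ihringer}.

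We consider such an intersection at the last branching step and for all members of $\F$ simultaneously. The last point is then confined to a subspace $W_U$. If $W_U$ is small, then the last step is cheap. If $W_U$ is large, then every member in general position with respect to $U$ has a large intersection with $W_U$, which makes the earlier steps cheap. Playing these two cases against each other proves Theorem \ref{thm_stab}. For $q=2$ the gain and the loss cancel, so more work is needed.

We also use two standard tools. One is the expander mixing argument. The other is the choice of a densest link, as in the spread method of \cite{ALWZ,KZ}. We refer to \cite{IK} for recent structural results on large intersecting families of subspaces.

\section{Some Properties of the Gaussian Coefficient}

We shall often use $[a]<q^a/(q-1)$ without mentioning it.

\begin{lemma}\label{lem_gauss}
\begin{enumerate}[(a)]
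\item If $a,b\ge2$, then $\gauss{a+b}{a}\ge(1+q^{-1}+2q^{-2})q^{ab}$.
\item If $q=2$, then $\gauss{a+b}{a}<4\cdot2^{ab}$. If in addition $a$ and $b$ are large, then $\gauss{a+b}{a}\ge3\cdot 2^{ab}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\gauss{a+b}{a}=q^{ab}\sum_\lambda q^{-|\lambda|}$, where $\lambda$ runs over the partitions in an $a\times b$ box. The partitions of $0$, $1$, and $2$ give (a). For $q=2$ the sum over all partitions is $\prod_{i\ge1}(1-2^{-i})^{-1}=3.46\ldots$, which gives (b).
\end{proof}

\begin{lemma}\label{lem_compl}
Let $U\subseteq X$ be subspaces of dimensions $u$ and $u+a$. Then $U$ has $q^{ua}$ complements in $X$, and a point lies in at most $q^{u(a-1)}$ of them. If $Z\cap U=0$ and $X\subseteq Z+U$, then $Z\cap X$ is one of these complements.
\end{lemma}
\begin{proof}
The complements are the graphs of the linear maps from a fixed complement to $U$. The last claim is the modular law.
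\end{proof}

\section{A Bound on Transversal Subspaces}

Adding members to a family does not decrease its covering number. Hence it suffices to prove our theorems for maximal families. From now on $\F$ is an inclusion-maximal $t$-intersecting family of $k$-spaces of $V$ with $\tau_t(\F)=k$. Set
\[
\ell=k-t+1,\qquad Q=q^{k-t},\qquad \eps=\frac1{q-1},\qquad \kappa=1+\eps=\frac q{q-1}.
\]
Then $[\ell-c]<\kappa q^{-c}Q$ for $0\le c\le \ell$, and in particular $[\ell-1]<\eps Q$.

We call an $\ell$-subspace of a member a \emph{piece}, and a $(k-1)$-subspace of a member a \emph{facet}. A subspace meets all pieces in a member $A$ if and only if its intersection with $A$ has dimension at least $t$. Therefore a $k$-space is a member if and only if it meets all pieces. Furthermore, every subspace of dimension less than $k$ is disjoint from some piece.

\begin{definition}
For a $(k-1)$-space $U$ let $W_U$ be the intersection of the subspaces $U+A$, where $A$ runs over the pieces disjoint from $U$. The defect $c(U)\in\{0,\ldots,\ell\}$ is defined by $\dim W_U=2k-t-c(U)$.
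\end{definition}

\begin{lemma}\label{lem_W}
Let $U$ be a $(k-1)$-space.
\begin{enumerate}[(a)]
\item The members on $U$ are the $[\ell-c(U)]$ $k$-spaces between $U$ and $W_U$.
\item Let $U$ be a facet and let $U'$ be a $(k-t)$-subspace of $U$. Then every member $Z$ disjoint from $U'$ satisfies $W_U\subseteq Z+U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $k$-space on $U$ meets a piece $A$ disjoint from $U$ if and only if it lies in $U+A$. It meets all other pieces anyway. This shows (a).

Let $P$ be a point of $W_U$ outside $U$. By (a), $U'+P$ is a piece, so it meets $Z$. Hence $P\subseteq Z+U'$. As $U$ is a facet, these points span $W_U$.
\end{proof}

We shall keep track of the cost of reaching each dimension.

\begin{definition}
Let $\G\subseteq\F$, let $0\le j\le h\le k$, and let $S$ be a $j$-space. Let $N$ be the least number of $h$-spaces on $S$ such that each member of $\G$ on $S$ contains one of them. Put $y^h(\G,S)=N/Q^{h-j}$. Let $y^h_j(\G)$ be the maximum of $y^h(\G,S)$ over all $j$-spaces $S$.
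\end{definition}

We write $x$ for $y^k$, so $S$ lies in exactly $x(\G,S)Q^{k-j}$ members of $\G$. We call $\mu(\G)=x_0(\G)=|\G|/Q^k$ the \emph{mass} of $\G$. Finally, we put $Y(\G)=\max_j y_j^{k-1}(\G)$. None of these numbers increases if we pass to a subfamily.

\begin{lemma}\label{lem_rec}
Let $\G\subseteq\F$, let $0\le j<h\le k$, and let $S$ be a $j$-space.
\begin{enumerate}[(a)]
\item We have $y^h(\G,S)\le\kappa\, y^h_{j+1}(\G)$. Hence $y^h_j(\G)\le\kappa^{h-j}$.
\item Let $U$ be a facet and let $1\le\delta\le h-j$. Suppose that there are a $(k-t)$-space $U'\subseteq U$ and a $(k-t+\delta)$-space $X$ with $U'\subseteq X\subseteq W_U$ and $X\cap S=0$. Then
\[
y^h(\G,S)\le\eps\, y^h_{j+1}(\G)+y^h_{j+\delta}(\G).
\]
Such $U'$ and $X$ exist if $\dim(U\cap S)<t$ and $j+\delta\le k-c(U)$.
\item If all facets of members of $\G$ have defect at least $c$, then
\[
x(\G,S)\le\kappa q^{-c}\,y^{k-1}(\G,S).
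\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a piece disjoint from $S$. Each member on $S$ contains $S+P$ for one of the $[\ell]<\kappa Q$ points $P$ of $A$. Together with $y^h_h(\G)\le1$ this shows (a).

For (b) let $Z$ be a member on $S$. If $Z$ meets $U'$, then $Z$ contains $S+P$ for one of the $[\ell-1]<\eps Q$ points $P$ of $U'$. Otherwise Lemmas \ref{lem_W} and \ref{lem_compl} show that $Z$ contains one of the $Q^\delta$ complements $C$ of $U'$ in $X$. Here $\dim(S+C)=j+\delta$. This gives the inequality.

If $\dim(U\cap S)<t$, then we can choose $U'$ disjoint from $S$. The quotient $W_U/U'$ has dimension $k-c(U)$, and the image of $S\cap W_U$ in it has dimension at most $j$. Choose $X/U'$ disjoint from this image.

Part (c) follows from Lemma \ref{lem_W} (a), as each element of a smallest system of $(k-1)$-spaces is a facet of a member of $\G$.
\end{proof}

\section{A Bootstrapping Technique}

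In this section $q\ge3$, so $\eps\le\frac12$. Put $\beta=1/(1-\eps)$. Then $\kappa\le\beta$, $\eps\beta+1=\beta$, and $\eps\beta=1/(q-2)$. We assume the hypothesis of Theorem \ref{thm_stab}, which reads $\mu(\F)\ge\eps+\eps\beta$. We abbreviate $x_j=x_j(\F)$, $y_j=y_j^{k-1}(\F)$, and $Y=Y(\F)$.

\begin{lemma}\label{lem_avail}
Let $c\ge1$ be an integer with $Y\le\beta\kappa^{c-1}$. Let $S$ be a subspace with $\dim S\le k-1-c$. Then there is a facet $U$ with $c(U)\le c-1$ and $\dim(U\cap S)<t$.
\end{lemma}
\begin{proof}
Suppose not. If a member $Z$ satisfies $\dim(Z\cap S)<t$, then all its facets have defect at least $c$. By Lemma \ref{lem_rec} (c), these members have mass at most $\kappa q^{-c}Y$.

All other members, if there are any, meet a fixed subspace of codimension $t-1$ in $S$. This subspace has dimension at most $k-t-c$, so it has fewer than $\eps q^{-c}Q$ points. As $x_1\le\kappa Y$, these members have mass less than $\eps\kappa q^{-c}Y$. Using $\kappa/q=\eps$ we find
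\[
\mu(\F)<\kappa^2q^{-c}Y\le\beta\kappa\eps^c\le\eps\beta(1+\eps)\le\eps\beta(2-\eps)=\eps+\eps\beta.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem_Y}
We have $Y\le\beta$ and $x_1\le\beta$.
\end{lemma}
\begin{proof}
The inequality $Y\le\beta\kappa^{c-1}$ holds for large $c$. Suppose that it holds for some $c\ge2$. For $j\ge k-c$ we have $y_j\le\kappa^{c-1}\le\beta\kappa^{c-2}$. For $j\le k-1-c$, Lemma \ref{lem_avail} and Lemma \ref{lem_rec} (b) yield
\[
y_j\le\eps y_{j+1}+y_{k-c+1}\le\eps y_{j+1}+\kappa^{c-2}.
\]
Downward induction on $j$ gives $Y\le\beta\kappa^{c-2}$. Hence downward induction on $c$ gives $Y\le\beta$.

Now Lemma \ref{lem_avail} applies with $c=1$ and provides facets of defect $0$. By Lemma \ref{lem_rec} (b) with $h=k$, we have $x_j\le\eps x_{j+1}+1$ for $j\le k-2$. As $x_{k-1}\le\kappa\le\beta$, we obtain $x_1\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stab}]
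By Lemmas \ref{lem_avail} and \ref{lem_Y}, there is a facet $U$ of defect $0$. Put $W=W_U$, so $\dim W=2k-t$. Fix a $(k-t)$-space $U'\subseteq U$. By Lemma \ref{lem_Y}, the members which meet $U'$ have mass less than $\eps\beta$. By Lemma \ref{lem_W} (b), all other members are complements of $U'$ in $W$.

Suppose that some member does not lie in $W$. Then some piece $B$ does not lie in $W$, so $B\cap W$ has at most $[\ell-1]<\eps Q$ points. Every member in $W$ contains one of them. By Lemma \ref{lem_compl}, the members disjoint from $U'$ have mass less than $\eps$. Thus $\mu(\F)<\eps+\eps\beta$, a contradiction.
\end{proof}

\section{Regular Families over the Binary Field}\label{sec_bin}

In this section $q=2$ and $t=1$, so $Q=2^{k-1}$, $\eps=1$, and $\kappa=2$. The pieces are the members. We assume that $k$ is sufficiently large and that $|\F|\ge\gauss{2k-1}{k}$, so $\mu(\F)\ge3$. Logarithms are to base $2$, we put $L=\log k$, and all implied constants are absolute.

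Our aim is a subfamily of not too small mass which has a facet of small defect. First we record what remains of Lemma \ref{lem_Y}.

\begin{lemma}\label{lem_chain}
Let $\G\subseteq\F$, and let $c\ge0$ and $m\ge1$ be integers. Suppose that every subspace of dimension at most $k-m$ which lies in a member of $\G$ is disjoint from some facet of defect at most $c$. Then for $0\le j\le h\le k$,
\[
y^h_j(\G)\le2k\cdot2^{\max(0,\,h-k+c,\,h-k+m)}.
\]
In particular, $Y(\G)\le k2^{\max(c,m)}$.
\end{lemma}
\begin{proof}
Put $e=\min(h,k-c,k-m)$. By Lemma \ref{lem_rec}, we have $y^h_j(\G)\le2^{h-e}$ for $j\ge e$, and $y^h_j(\G)\le y^h_{j+1}(\G)+2^{h-e}$ for $j<e$.
\end{proof}

Next we need a first improvement on the trivial bound $Y(\F)\le2^{k-1}$.

\begin{lemma}\label{lem_first}
There is a family $\F_0\subseteq\F$ with $\mu(\F_0)\ge2$ and $Y(\F_0)\le2^{0.98k}$.
\end{lemma}
\begin{proof}
Put $n=\lfloor k/10\rfloor$. Consider the $(k+1)$-spaces $X$ such that $U\subseteq X\subseteq W_U$ for some facet $U$.

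\textbf{Case 1.} Every subspace of dimension at most $n$ is disjoint from one of these $X$. By Lemma \ref{lem_rec}, the numbers $y_j=y_j^{k-1}(\F)$ satisfy $y_j\le y_{j+1}+y_{j+2}$ for $j\le n$, and $y_j\le2^{k-1-j}$ for $j>n$. With $\varphi=(1+\sqrt5)/2$ this gives $Y(\F)\le2^k(\varphi/2)^n\le2^{0.98k}$. Take $\F_0=\F$.

\textbf{Case 2.} Some subspace $S$ with $\dim S\le n$ meets all these $X$. If a facet $U$ lies in more than one member, then at least a third of the members on $U$ meet $S$. This is clear if $U$ meets $S$. Otherwise it holds because $U+(S\cap W_U)$ has codimension at most $1$ in $W_U$.

For each subspace $T$ with $\dim T<k$ fix a member $A(T)$ disjoint from $T$. A \emph{path} is a sequence of points $P_1,P_2,\ldots$ with $P_i\subseteq A(T_{i-1})$, where $T_i=P_1+\cdots+P_i$. Consider the pairs consisting of a path of length $k-1$ and a member $Z$ on $T_{k-1}$. Every member occurs, so there are at least $3Q^k$ pairs. There are only $[k]^{k-1}<Q^k$ such paths, so for at least $2Q^k$ pairs $T_{k-1}$ lies in more than one member. Hence some point $P$ of $S$ lies in $Z$ for at least $2^{-n-1}Q^k$ pairs.

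Let $\Pi$ consist of the paths of length $k-1$ with $P\subseteq T_{k-1}$ and the paths of length $k-2$ with $P\not\subseteq T_{k-2}$. For $\pi\in\Pi$ let $U_\pi$ be the $(k-1)$-space spanned by $\pi$ and $P$. A path of length $k-2$ has at most three continuations inside a given member. Therefore
\begin{equation}\label{eq_paths}
\sum_{\pi\in\Pi}[k-c(U_\pi)]\ge2^{-n-3}Q^k.
\end{equation}

Put $b=\lceil k/5\rceil$. At the first step $i$ with $P\subseteq T_i$ there is at most one choice for $P_i$. Hence $|\Pi|\le k[k]^{k-2}$, and the paths with $c(U_\pi)\ge b$ contribute at most $k2^{-b}Q^k$ to \eqref{eq_paths}.

Let $P'\ne P$ be a point of $U_\pi$. At the first step $i'$ with $P'\subseteq P+T_{i'}$, the point $P_{i'}$ lies in $A(T_{i'-1})\cap(T_{i'-1}+P+P')$. So there are at most three choices for it. Moreover $i'\neq i$, as $P+T_i=P+T_{i-1}$. Hence a given $P'$ lies in $U_\pi$ for at most $3k^2[k]^{k-3}$ paths $\pi\in\Pi$.

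Now let $T$ be a subspace with $P\not\subseteq T$ and $\dim T\le k-b$. The paths for which $U_\pi$ meets $T$ contribute at most $3k^22^{-b}Q^k$ to \eqref{eq_paths}. As $(k+3k^2)2^{-b}<2^{-n-3}$, some $U_\pi$ is a facet of defect less than $b$ which is disjoint from $T$.

Let $\F_0$ be the set of members not on $P$. By Lemma \ref{lem_chain}, $Y(\F_0)\le k2^b$. By Lemma \ref{lem_rec} (a), at most $Q^k$ members contain $P$, so $\mu(\F_0)\ge2$.
\end{proof}

\begin{definition}
Let $D\le k$ and $w_j=\min(1,2^{D-j})$. A family $\G\subseteq\F$ is $(K,D)$-regular if $x_j(\G)\le Kw_j$ and $y^j_0(\G)\le K/w_j$ for all $0\le j\le k-1$.
\end{definition}

Regularity is preserved if we pass to a subfamily or increase $K$.

\begin{lemma}\label{lem_reg}
There are an integer $c$ with $0\le c\le0.99k$ and a $(512k^3,k-c)$-regular family $\G$ with $\mu(\G)\ge1/k$ such that all facets of members of $\G$ have defect at least $c$.
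\end{lemma}
\begin{proof}
First we remove the points of large degree. Let $\cH\subseteq\F_0$ with $\xi:=x_1(\cH)>32k$. Choose a non-zero subspace $S$ of dimension $j\le k$ which maximizes $2^{-j}x(\cH,S)$. Then $x(\cH,S)\ge2^{j-1}\xi>1$, so $j<k$.

Let $T$ be disjoint from $S$ with $\dim T\le k-3$. By maximality, each point of $T$ lies in at most a fraction $2/Q$ of the members of $\cH$ on $S$. So at least half of these members are disjoint from $T$. By Lemma \ref{lem_rec} (c), one of the latter has a facet $U$ with $2^{c(U)}\le4Y(\cH)/\xi$.

Let $\cH^-$ be the set of members of $\cH$ disjoint from $S$. Lemma \ref{lem_chain} with $m=3$ and the inequality $\xi\le2Y(\cH)$ give
\[
Y(\cH^-)\le k\max\bigl(8,\,4Y(\cH)/\xi\bigr)\le16kY(\cH)/\xi\le Y(\cH)/2.
\]
The removed members have mass at most $2^j\xi/Q\le2x(\cH,S)/Q\le4Y(\cH)/Q$. Start with $\cH=\F_0$ and repeat this step as long as possible. The total loss of mass is at most $8Y(\F_0)/Q<1$. We end with a family $\F_1\subseteq\F_0$ such that $\mu(\F_1)\ge1$ and $x_1(\F_1)\le32k$.

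Partition $\F_1$ according to the least defect $c\in\{0,\ldots,k-1\}$ of a facet of a member. Let $\G$ be a class with $\mu(\G)\ge1/k$. By Lemma \ref{lem_rec} (c), $1/k\le2^{1-c}2^{0.98k}$, so $c\le0.99k$.

Choose $m$ with $64k^2<2^m\le128k^2$. The members of $\G$ which meet a given subspace of dimension at most $k-m$ have mass at most $64k2^{-m}<1/k$. So this subspace is disjoint from a member of $\G$, and hence from a facet of defect $c$. Put $D=k-c$. By Lemma \ref{lem_chain}, $y^h_j(\G)\le256k^3\max(1,2^{h-D})$. Then Lemma \ref{lem_rec} (a) and (c) give $x_j(\G)\le\min(512k^3,2^{D-j})$ for $j\le k-1$.
\end{proof}

Lemma \ref{lem_W} (b) says nothing about members which meet the facet. The next lemma finds a facet which many members avoid.

\begin{lemma}\label{lem_up}
Let $k\le K\le2^{\sqrt k}$. Let $\G'$ and $\G''$ be $(K,D)$-regular families of mass at least $1/K$. Then some member of $\G'$ has a facet $U$ with
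\[
c(U)\le k-D+O(\log K)
\]
such that in each of $\G'$ and $\G''$ the members disjoint from $U$ have mass at least $K^{-O(L)}$.
\end{lemma}
\begin{proof}
Put $n=\lceil2\log K\rceil+2$ and $h=k-n$. For $i=h,\ldots,k-1$ we shall find an $i$-space $R_i$ such that
\begin{enumerate}[(i)]
\item $x(\G',R_i)\ge4^{h-i}w_h/K^2$, and
\item in each of $\G'$ and $\G''$ the members disjoint from $R_i$ have mass at least $(2k)^{h-i}/(2K)$.
\end{enumerate}
Then $U=R_{k-1}$ is as required, by Lemma \ref{lem_W} (a) and $w_h\ge2^{D-k}$.

As $y_0^h(\G')\le K/w_h$, there is an $h$-space $R_h$ which satisfies (i). In either family the members meeting $R_h$ have mass at most $2^hK/Q\le1/(2K)$. So (ii) holds.

Suppose that $R_i$ is given and $i\le k-2$. Let $A$ be a member of $\F$ disjoint from $R_i$. Then
\[
\sum_{P\subseteq A}x(\G',R_i+P)\ge Q\,x(\G',R_i).
\]
Call a point $P$ of $A$ \emph{heavy} if its term is at least $x(\G',R_i)/4$. The heavy points contribute at least half of the right-hand side, and each term is at most $Kw_h$. So there are at least $4^{-n}Q/(2K^3)=2^{k-O(\sqrt k)}$ heavy points.

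Let $\cH$ be one of the two families of members disjoint from $R_i$ in (ii). Call a point $P$ of $A$ \emph{bad} for $\cH$ if fewer than $|\cH|/(2k)$ members of $\cH$ are disjoint from $R_i+P$. Suppose that there are $r=\lceil k/2\rceil$ independent bad points $P_1,\ldots,P_r$. Then at least half of $\cH$ meets every $R_i+P_a$. Each such member contains one of the $2^{ir}$ complements of $R_i$ in $R_i+P_1+\cdots+P_r$. Hence
\[
\mu(\cH)/2\le2^{ir}KQ^{-r}\le K2^{-r}.
\]
This contradicts (ii), which gives $\mu(\cH)\ge2^{-O(L\sqrt k)}$. So each of the two families has fewer than $2^r$ bad points. Take $R_{i+1}=R_i+P$ for a heavy point $P$ which is bad for neither.
\end{proof}

\begin{lemma}\label{lem_small}
The integer $c$ in Lemma \ref{lem_reg} satisfies $c\le L^5$.
\end{lemma}
\begin{proof}
Suppose that $c>L^5$. Put $D=k-c\ge k/100$ and $K=512k^3$. Apply Lemma \ref{lem_up} to $\G'=\G''=\G$. We obtain a facet $U_1$ and a family $\G_1\subseteq\G$ of members disjoint from $U_1$ with $\mu(\G_1)\ge2^{-O(L^2)}$. A second application, to $\G_1$, gives a facet $U_2$ of a member $Z_2\in\G_1$. It also gives a family $\G_2\subseteq\G_1$ of members disjoint from $U_2$ with
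\begin{equation}\label{eq_G2}
\mu(\G_2)\ge2^{-O(L^3)}.
\end{equation}
Put $W_i=W_{U_i}$ and $d_i=k-c(U_i)$. Then $D-O(L^2)\le d_i\le D$.

We have $Z_2\subseteq W_2$ and $\dim(Z_2\cap W_1)=d_1\le k-c$. So $X=W_1\cap W_2$ has codimension at least $c$ in $W_2$, and $\dim X\le k-1+D-c$. Put $\delta=\lceil L^4\rceil$ and $s=D-2\delta$. As $\dim X-s\le k-2$, Lemma \ref{lem_gauss} shows that $X$ contains at most $4\cdot2^{-s}Q^s$ $s$-spaces. Hence the members $Z\in\G_2$ with $\dim(Z\cap X)\ge s$ have mass at most $4K2^{-s}$.

Let $Z$ be any other member of $\G_2$. Then $C=Z\cap W_2$ is one of the $Q^{d_2}$ complements of $U_2$ in $W_2$, and $\dim(C\cap W_1)<s$. Since $d_1-s\ge D+\delta-d_2$, we can fix for each such $C$ a subspace $X_C$ with
\[
U_1\subseteq X_C\subseteq W_1,\qquad X_C\cap C=0,\qquad\dim(X_C/U_1)=D+\delta-d_2.
\]
The member $Z$ contains a complement of $U_1$ in $X_C$. Altogether $Z$ contains one of at most $Q^{D+\delta}$ subspaces of dimension $D+\delta\le k-1$. By regularity, these members have mass at most $K2^{-\delta}$. So $\mu(\G_2)\le4K2^{-s}+K2^{-\delta}$, which contradicts \eqref{eq_G2}.
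\end{proof}

Finally, we need a mixing lemma.

\begin{lemma}\label{lem_mix}
Let $U\subseteq X$ be subspaces of dimensions $k-1$ and $k-1+a$, where $1\le a\le k-1$. Let $\cH_1,\cH_2\subseteq\F$ consist of members $Z$ with $Z\cap U=0$ and $X\subseteq Z+U$. Suppose that $\mu(\cH_i)\ge1/M$ and $x_a(\cH_i)\le M$ for $i=1,2$, where $M\le2^{k/10}$. Then at least a fifth of the pairs $(Z_1,Z_2)\in\cH_1\times\cH_2$ satisfy $Z_1\cap Z_2\cap X=0$.
\end{lemma}
\begin{proof}
Identify the complements of $U$ in $X$ with the group $\mathrm{Hom}(\mathbb{F}_2^a,U)$ of order $Q^a$. Two complements are disjoint if and only if their difference lies in the set $I$ of injective maps. The density of $I$ exceeds $\prod_{i\ge1}(1-2^{-i})>\frac14$.

For a character $\chi$ put $\hat I(\chi)=Q^{-a}\sum_{f\in I}\chi(f)$. This is constant on the orbits of $\mathrm{GL}(U)$, and the orbit of a non-trivial character has at least $Q-1$ elements. By Parseval's identity, $|\hat I(\chi)|\le(Q-1)^{-1/2}$ for $\chi\ne1$.

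Let $\nu_i$ be the distribution of $Z\cap X$ for a uniformly random $Z\in\cH_i$, and put $\hat\nu_i(\chi)=\sum_f\nu_i(f)\chi(f)$. As $\nu_i\le M^2Q^{-a}$, we have $\sum_\chi\hat\nu_i(\chi)^2\le M^2$. The fraction in question equals
\[
\sum_\chi\hat I(\chi)\hat\nu_1(\chi)\hat\nu_2(\chi)\ge\frac14-\frac{M^2}{\sqrt{Q-1}}\ge\frac15.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $\F$ is maximal and that $|\F|\ge\gauss{2k-t}{k}$. We have to show that all members lie in a common $(2k-t)$-space.

Let $q\ge3$. If $t=k-1$, then $\F$ is a clique of the Grassmann graph. Its members contain a common $(k-1)$-space or lie in a common $(k+1)$-space \cite[Section 9.3]{BCN}. The first case is excluded by $\tau_t(\F)=k$.

If $t\le k-2$, then $\mu(\F)\ge1+q^{-1}+2q^{-2}$ by Lemma \ref{lem_gauss}. This exceeds $\frac1{q-1}+\frac1{q-2}$, since $\frac{14}9>\frac32$ for $q=3$ and the latter sum is less than $1$ for $q\ge4$. So Theorem \ref{thm_stab} proves Part (a).

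For Part (b) we use the notation of Section \ref{sec_bin}.

\medskip\noindent\textbf{Step 1: Some $(2k-1)$-space contains members of total mass $2^{-O(L^{10})}$.}
By Lemmas \ref{lem_reg}, \ref{lem_up}, and \ref{lem_small}, there are a facet $U$ of defect $c_1=O(L^5)$ and a family $\G_1$ of members disjoint from $U$ with $\mu(\G_1)\ge2^{-O(L^2)}$. Furthermore, $x_j(\G_1)\le512k^3$ for all $j$.

For $X\supseteq W_U$ let $\cH_X=\{Z\in\G_1:X\subseteq Z+U\}$. Then $\cH_{W_U}=\G_1$. Suppose that $\dim X\le2k-2$ and $\mu(\cH_X)\ge2^{-L^{11}}$. By Lemma \ref{lem_mix}, there is a $Z\in\cH_X$ such that at least a fifth of the members $Z'\in\cH_X$ satisfy $Z\cap Z'\cap X=0$. Each such $Z'$ contains a point $P$ of $Z$ outside $X$, so $Z'\in\cH_{X+P}$. There are fewer than $2^{c_1}$ possibilities for $X+P$, as $\dim((Z+X)/X)\le c_1$. Hence $\mu(\cH_{X+P})\ge2^{-c_1-3}\mu(\cH_X)$ for one of them.

Starting from $X=W_U$, after $c_1$ steps we reach a $(2k-1)$-space $W$ with $\mu(\cH_W)\ge2^{-O(L^{10})}$. All members of $\cH_W$ lie in $W$.

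\medskip\noindent\textbf{Step 2: The family $\F$ is $(2^{O(L^{10})},k)$-regular.}
Let $\G'$ be the set of all members in $W$. Choose $M=2^{O(L^{10})}$ with $M\ge k$ and $\mu(\G')\ge1/M$. Put $m=\lceil\log M\rceil+4$, and let $S$ be a subspace with $\dim S\le k-m$.

By Lemma \ref{lem_gauss}, a point lies in at most $4Q^{k-1}$ $k$-spaces of $W$. So the members of $\G'$ which meet $S$ have mass at most $2^{3-m}\le1/(2M)$. The remaining members of $\G'$ have $[k]$ facets each, and $W$ contains at most $4Q^k$ $(k-1)$-spaces. Hence some facet disjoint from $S$ lies in at least $[k]/(8M)$ members. Its defect is at most $m$. Now Lemma \ref{lem_chain} shows the claim.

\medskip\noindent\textbf{Step 3: All members lie in $W$.}
Suppose that $\G''=\F\setminus\G'$ is not empty. A member of $\G''$ meets $W$ in dimension at most $k-1$, so it is disjoint from at least $Q^k$ $k$-spaces of $W$. Thus $|\G'|\le\gauss{2k-1}{k}-Q^k$, and therefore $\mu(\G'')\ge1$.

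By Step 2 and Lemma \ref{lem_up}, there is a facet $U\subseteq W$ with $c(U)=O(L^{10})$ such that the families $\cH'\subseteq\G'$ and $\cH''\subseteq\G''$ of members disjoint from $U$ have mass at least $2^{-O(L^{11})}$. Every $Z\in\cH'$ satisfies $Z+U=W$. In particular, $W_U\subseteq W$.

For $B\in\cH''$ the subspace $(B+U)\cap W$ contains $W_U$, and it differs from $W$ as $B\not\subseteq W$. There are at most $2^{c(U)^2}$ subspaces between $W_U$ and $W$. So a subfamily of $\cH''$ of mass at least $2^{-O(L^{20})}$ has a common value $X$ of $(B+U)\cap W$. Apply Lemma \ref{lem_mix} to this subfamily and $\cH'$. We find members $Z\in\cH'$ and $B$ with $Z\cap B\cap X=0$. But $Z\cap B\subseteq W\cap B\subseteq X$, so $Z$ and $B$ are disjoint. This contradiction proves Part (b).
\end{proof}

\section{Some Concluding Remarks}

It is essential that the subspaces which we count also serve as the subspaces to be met. If $A_1,\ldots,A_k$ are independent $k$-spaces, then no $(k-1)$-space meets all of them, but exactly $[k]^k$ $k$-spaces do. So the exponential factor cannot be removed by branching alone.

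The argument for $q\ge3$ uses $\eps<1$ twice, once in each of the two inductions in Lemma \ref{lem_Y}. This is why the binary field needed a separate treatment. Our results leave the following questions open.
\begin{enumerate}[(a)]
\item Is the answer to Problem \ref{prob} also yes for $q=2$ and $k<k_0$? We have not computed $k_0$, and the value given by our proof is very large.
\item Does Theorem \ref{thm_main} hold for $q=2$ and $t\ge2$?
\item What is the largest size of a $t$-intersecting family with $\tau_t=k$ which does not lie in a $(2k-t)$-space? For $q\ge3$, Theorem \ref{thm_stab} bounds it by $O(q^{k(k-t)-1})$ with an absolute implied constant. We do not claim that this is optimal.
\end{enumerate}

\end{document}
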